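\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ol}{\Omega_{\log}}
\newcommand{\tC}{\widetilde C}
\newcommand{\tR}{\widetilde R}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Mhyp}{M^{\rm hyp}_L(u)}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\coker}{coker}
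\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}

\title{\textbf{Resonance in Matroid Hypergeometric Systems}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the matroid hypergeometric system of Matsubara-Heo and Telen at all of its parameters. We prove their conjecture that it is generically a Gauss--Manin system, and we find the exact set of parameters for which this holds. We also give necessary and sufficient conditions for irreducibility and for a jump of the holonomic rank. The rank is not determined by the matroid and the parameter. For the principal matroid determinant, we obtain a formula for the Euler characteristic of every hyperplane section, and a determinant with the same zero locus whose multiplicities are the drops in Euler characteristic.
\end{abstract}

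\section{Introduction}

The exceptional parameters of the $A$-hypergeometric systems of Gel'fand, Kapranov and Zelevinsky are well understood. Schulze and Walther determined when such a system is a Gauss--Manin system \cite{SW09} and when its monodromy is irreducible \cite{SW12}. Matusevich, Miller and Walther determined when its rank jumps \cite{MMW}. In this paper, we solve these three problems for the matroid analog introduced by Matsubara-Heo and Telen \cite{MT}.

Let $L\subset\PP^n$ be a linear space of dimension $d<n$ which meets the dense torus, and let $L^{-1}$ be its reciprocal linear space. Put $r=d+1$ and $E=\{0,\dots,n\}$. We parametrize $L$ by linear forms $\ell_0,\dots,\ell_n$ on $V=\C^r$. They define a matroid $M(L)$ and an arrangement complement $U\subset V$. For $z\in\C^E$, the function $f=\sum_j z_j/\ell_j$ cuts out a subvariety $V_z\subseteq\PP U$. Fix $u\in\C^E$ and set $s=-r-\sum_ju_j$. The \emph{matroid hypergeometric system} $M_L(u)$ is the quotient of the Weyl algebra $D=\C\langle z_j,\partial_j\rangle$ by the left ideal generated by
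\[
H=\sum_jz_j\partial_j+s,\qquad P_v=\sum_j\ell_j(v)\,(z_j\partial_j^2-u_j\partial_j)\ \ (v\in V),\qquad g(\partial)\ \ (g\in I(L^{-1})).
\]
These operators annihilate the Euler integrals of $f^{-s}\prod_j\ell_j^{u_j}$. This gives a morphism $\psi:M_L(u)\to\Mhyp$ to the Gauss--Manin system of the family $\PP U\setminus V_z$ \cite[Proposition 5.4]{MT}.

By \cite[Theorems 1.2 and 1.5]{MT}, the principal matroid determinant $E_L$ vanishes exactly where $\chi(V_z)$ is not generic, and $M_L(u)$ is holonomic with singular locus inside $\{E_L=0\}$. Briand, Kayser and Weigert proved that the irreducible factors of $E_L$ are the matroid discriminants $\Delta_F$ of the connected flats $F$, and found their degrees and exponents \cite{BKW1,BKW2}. Conjectures 7.5 and 7.6 in \cite{MT} predict, for generic $u$, that $\psi$ is an isomorphism and that $M_L(u)$ is regular with the expected rank and characteristic variety. That paper also asks what resonance should mean. When $M(L)$ is a circuit, Brunello, Flieger, Goto, Matsubara-Heo and Takayama showed that the rank is always $2^n-1$, and gave a sufficient condition for irreducibility \cite{Banana}.

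Our results are stated in terms of the $h$-polynomial of the broken circuit complex,
\[
h(L;q)=\sum_kh_k(L)\,q^k=(-q)^r\chi_{M(L)}(1-1/q),\qquad \rho(L)=h(L;2).
\]
We set $h_k=0$ for $k\in\C\setminus\Z_{\ge0}$. The degree of $h$ is less than $r$. The coefficient $h_{r-1}(L)$ is the beta invariant $\beta(L)$, which is nonzero exactly when $M(L)$ is connected. For a flat $F$, we write $L_F$ for the restriction and $L/F$ for the contraction. The latter is given by the forms $\ell_j$, $j\notin F$, on $V^F=\bigcap_{i\in F}\ker\ell_i$, and it carries the parameters $(u_j)_{j\notin F}$. Put
\[
r_F=r-\rk F,\qquad k_F=r_F+\sum_{j\notin F}u_j .
\]

\begin{definition}\label{def:res}
A flat $F\ne E$ is \emph{strongly resonant} for $u$ if $k=k_F$ is an integer with $k\le r_F-2$, and one of the following holds.
\begin{enumerate}\itemsep0em
\item[(R1)] $h_k(L/F)\ne\beta(L/F)$.
\item[(R2)] $h_k(L/F)=\beta(L/F)\ne0$, and the monomials of degree $k$ in the $1/\ell_j$, $j\notin F$, times a constant volume form on $V^F$, do not span the top de Rham cohomology of the arrangement complement in $V^F$ twisted by $\prod_{j\notin F}\ell_j^{u_j}$.
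\end{enumerate}
\end{definition}

Condition (R1) is combinatorial, and (R2) can occur only on finitely many hyperplanes. Below, $\Con_F$ is the conormal variety of the cone over $L_F^{-1}$, and $\Con_\emptyset$ is the zero section.

\begin{theorem}\label{thm:main}
For every $u\in\C^E$, the system $M_L(u)$ has the following properties.
\begin{enumerate}\itemsep0em
\item The map $\psi$ is an isomorphism if and only if $s\notin\Z_{\le0}$ and no nonempty flat is strongly resonant. (Theorem \ref{thm:psi})
\item $M_L(u)$ is regular holonomic. Its characteristic cycle is $\sum_F\rank(M_{L/F}(u))\Con_F$, and
\[\rho(L)\ \le\ \rank M_L(u)\ \le\ \sum_Fh_{k_F}(L/F)\,\rho(L_F).\]
Both sums run over all flats. (Theorem \ref{thm:cc})
\item $M_L(u)$ is simple if and only if $\beta(L/F)=h_{k_F}(L/F)=0$ for every flat $F\ne E$ with $k_F\in\Z$. If $M(L)$ has no component of rank one, this is also equivalent to irreducibility of the monodromy. (Theorem \ref{thm:irr})
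\item The rank exceeds $\rho(L)$ if and only if one of the local cohomology maps \eqref{eq:jump} has a nonzero kernel. This happens whenever $h_{k_F}(L/F)>\beta(L/F)$ for a flat $F\ne E$. It never happens if $M(L)$ is uniform. (Theorem \ref{thm:jump}, Proposition \ref{prop:uniform})
\end{enumerate}
In general, $M(L)$ and $u$ determine neither the rank nor whether $\psi$ is an isomorphism. (Theorem \ref{thm:ziegler})
\end{theorem}

This proves Conjectures 7.5 and 7.6 of \cite{MT}, the former with its exact range and parts 2--4 of the latter for all $u$. The last assertion shows that (R2) cannot be replaced by a condition on the matroid. Our second theorem sharpens \cite[Theorem 1.2(4)]{MT}. For a flat $F$ with connected components $F_1,\dots,F_{c(F)}$, let $Y_F\subseteq\C^E$ be the common zero locus of the $\Delta_{F_i}$. We write ${\rm Eu}$ for the local Euler obstruction.

\begin{theorem}\label{thm:main2}
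The family $V_z$ has the following properties.
\begin{enumerate}\itemsep0em
\item For every $z\in\C^E$,
\[(-1)^{d-1}\chi(V_z)=-\beta(L)+\sum_F(-1)^{c(F)}\rho(L/F)\,{\rm Eu}_{Y_F}(z).\]
This equals $\rho(L)-\beta(L)$ if $E_L(z)\ne0$. For a connected flat $F$, it drops by $\rho(L/F)$ at a general point of $\{\Delta_F=0\}$. (Theorem \ref{thm:euler})
\item The product $\prod_F\Delta_F^{\rho(L/F)}$ over all connected flats is the determinant of a logarithmic de Rham complex. Its degree is $r\,h(L;2)-h'(L;2)$. (Theorem \ref{thm:det})
\end{enumerate}
\end{theorem}

\begin{example}
If $M(L)$ is a circuit and $n\ge2$, then $h=1+q+\dots+q^{n-1}$ and $\rho=2^n-1$. The monodromy is irreducible if and only if $\sum_{j\in S}u_j\notin\Z$ whenever $|S|\ge2$. The sufficient condition in \cite{Banana} asks this for singletons too. For $n=3$ we have $E_L=(z_0z_1z_2z_3)^8\Delta_E$, while the determinant in Theorem \ref{thm:main2} is $(z_0z_1z_2z_3)^3\Delta_E$. Its exponents are the drops computed in \cite[Example 6.7]{MT}.

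For the braid arrangement of six lines, $h=1+3q+2q^2$ and the generic rank is $15$. Since $h_1>\beta$, the rank is at least $16$ whenever $s=-1$.
\end{example}

The use of local cohomology is modelled on \cite{MMW,SW09}, and Theorem \ref{thm:main2}(2) on the toric results in \cite[Chapter 10]{GKZ} and \cite{Est}. The number $\rho(L)=|2^r\chi_{M(L)}(1/2)|$ occurs in Wang's computation of the microlocal multiplicities of matroid Schubert varieties \cite{Wang}. The generic multiplicities and Euler characteristics above can also be extracted from that work, and we claim no priority for these numbers.

The paper is organized as follows. Section \ref{sec:prelim} collects known facts. Section \ref{sec:forms} proves that logarithmic forms on $L^{-1}$ are Cohen--Macaulay, which is our main tool. Sections \ref{sec:cc}--\ref{sec:jumps} prove Theorem \ref{thm:main}, and Section \ref{sec:euler} proves Theorem \ref{thm:main2}. Section \ref{sec:open} lists what remains open.

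\section{Preliminaries on reciprocal linear spaces}\label{sec:prelim}

For the sake of induction we allow $d=n$. We also allow $r=0$ and $E=\emptyset$, in which case $h=1$ and $M_L(u)=\C$. Write $x_j=1/\ell_j$. Let $R=\C[x_0,\dots,x_n]\subset\mathcal O(U)$ be the ring they generate, graded by $\deg x_j=1$, with irrelevant ideal $\m$. Then $X={\rm Spec}\,R\subset\C^E$ is the cone over $L^{-1}$.

We use the following results of Proudfoot and Speyer \cite{PS}. Call a subset of $E$ \emph{nbc} if it contains no broken circuit. The circuit relations among the $x_j$ are a Gr\"obner basis of $I(L^{-1})$ for a term order whose standard monomials are those with nbc support. The nbc sets form a Cohen--Macaulay simplicial complex. Hence $R$ is Cohen--Macaulay, and
\[
\Hilb(R)=\pi\Big(\frac q{1-q}\Big)=\frac{h(L;q)}{(1-q)^r},\qquad \pi(y)=\sum_if_i\,y^i=\sum_F\mu(\emptyset,F)(-y)^{\rk F}.
\]
Here $f_i$ counts nbc sets of size $i$, and $\mu$ is the M\"obius function of the lattice of flats. For $r\ge1$ we have $\pi(y)=(1+y)\bar\pi(y)$ for a polynomial $\bar\pi$. The variety $X$ meets the torus $T_F=(\C^\times)^F\times0$ only if $F$ is a flat. The intersection $U_F$ is then the arrangement complement of $L_F$.

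Let $R^F$ be the span of the monomials whose support has closure $F$. Reduction by a circuit relation preserves this closure, so $R=\bigoplus_FR^F$, as in \cite{Ter}.

We abbreviate ``finitely generated graded Cohen--Macaulay module of dimension $r$'' to \emph{MCM}. For such a module $K$, the Hilbert series of $H^r_\m(K)$ is the expansion of $(-1)^r\Hilb(K)$ at $q=\infty$. For this, graded local duality and the acyclicity lemma, see \cite{BH}. We also use that depth does not increase under Gr\"obner degeneration.

The Fourier transform $\partial_j\mapsto x_j$, $z_j\mapsto\partial/\partial x_j$ turns left $D$-modules into right $\mathcal D$-modules on the $x$-space $\C^E$. \emph{Supports, restrictions to open sets and local cohomology are taken in the $x$-space unless stated otherwise. Ranks are taken over $\C(z)$.} By Kashiwara's lemma, a $D$-module $\cP$ supported at the origin is $\C[z]\otimes\cP/z\cP$ \cite{HTT}. For holonomic modules on which $\sum_jz_j\partial_j$ is locally finite, the Fourier transform preserves regularity and characteristic cycles \cite[7.24, 7.25]{Bry}. We write $[\cP]$ for the class of $\cP$ in the Grothendieck group of holonomic modules.

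\section{Logarithmic forms and local cohomology}\label{sec:forms}

Let $r\ge1$. Let $\Omega=\mathcal O(U)\otimes\bigwedge V^*$ be the algebra of differential forms on $U$, and let $t$ denote linear coordinates on $V$. If $g$ is homogeneous of degree $-e$ in $t$, we give $g\,dt_I$ the \emph{weight} $e+r-|I|$. Subscripts and Hilbert series of spaces of forms refer to the weight. Put $\eps_j=x_j\,d\ell_j$, and let $\iota$ be contraction with the Euler vector field of $V$. The operators $d$, $\iota$ and $\eps_j\wedge$ preserve the weight, and $x_j$ raises it by one. Consider the $R$-modules
\begin{equation}\label{eq:four}
\Ol\ \subset\ C=R\otimes\textstyle\bigwedge V^*\ \subset\ \tC=C+\iota C\ \subset\ \Omega,
\end{equation}
where $\Ol$ is the $R$-algebra generated by the $\eps_j$. This algebra was studied by Kriz \cite{Kriz}. For $r=0$, all four modules are taken to be $\C$.

We have $dx_j=-x_j\eps_j$ and $\iota\eps_j+\eps_j\iota=1$, and $d\iota+\iota d=r-k$ in weight $k$. So all four modules are stable under $d$ and $\eps_j\wedge$, and all except $C$ are stable under $\iota$. If $K$ is one of the $\iota$-stable modules, then
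\begin{equation}\label{eq:split}
K=\bar K\oplus(\eps_0\wedge\bar K),\qquad \bar K=\iota K=K\cap\ker\iota,
\end{equation}
and $\eps_0\wedge$ is injective on $\bar K$. We write $\bar C=\iota\tC=\iota C$.

\begin{proposition}\label{prop:log}
Each $\Ol^p$, $0\le p\le r$, is MCM, and
\begin{equation}\label{eq:hilb}
\sum_p\Hilb(\Ol^p)\,w^p=q^r\,\pi\Big(\frac{q+w}{1-q}\Big).
\end{equation}
Moreover, $\Ol=\{\eta\in C:\iota\eta\in C\}$.
\end{proposition}

\begin{proof}
Let $\Lambda_F\subseteq\bigwedge V^*$ be the subalgebra generated by the $d\ell_j$, $j\in F$. If $S$ has closure $F$, then the $d\ell_I$ with $I\subseteq S$ span $\Lambda_F$, and they are a basis when $S$ is independent. Since $x^a\eps_I=x^ax_I\,d\ell_I$, we get $\Ol=\bigoplus_FR^F\otimes\Lambda_F$. It follows that the forms $x^a\eps_I$ for which $\supp(a)\cup I$ is nbc are a basis of $\Ol$. Counting them gives \eqref{eq:hilb}.

Present $\Ol^p$ as a quotient of the free module on the $\eps_I$, $|I|=p$, over the polynomial ring. Order the terms $x^a\eps_I$ first by $x^ax_I$ and then by $I$. If $x^ax_I$ is not standard, it is a combination of smaller standard monomials in the same $R^F$. So $x^a\eps_I$ is a combination of smaller basis elements. Thus $\Ol^p$ degenerates to the direct sum, over nbc sets $I$ of size $p$, of the Stanley--Reisner rings of the stars of $I$. Stars in a Cohen--Macaulay complex are Cohen--Macaulay of the same dimension, so $\Ol^p$ is MCM.

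Finally, let $\eta=\sum_F\eta_F$ with $\eta_F\in R^F\otimes\bigwedge V^*$, and suppose $\iota\eta\in C$. Take a minimal $F$ with $\eta_F\ne0$. Evaluate at $t+\tau v$ for general $v\in V^F$ and let $\tau\to\infty$. Elements of $R$ stay bounded, and $\eta(t+\tau v)\to\eta_F(t)$. Hence the contraction of $\eta_F(t)$ with $v$ equals $\lim\tau^{-1}(\iota\eta)(t+\tau v)=0$. This means $\eta_F\in R^F\otimes\Lambda_F\subseteq\Ol$. Subtract $\eta_F$ and repeat.
\end{proof}

\begin{proposition}\label{prop:depth}
The module $H^i_\m(\bar C^p)$ vanishes unless $i\in\{r-1,r\}$. Its weights are at most $r-p-2$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:log} and \eqref{eq:split}, there is an exact sequence
\begin{equation}\label{eq:pres}
0\longrightarrow\bar\Omega_{\log}^{p+1}\longrightarrow C^{p+1}\overset{\iota}{\longrightarrow}\bar C^p\longrightarrow0
\end{equation}
whose first two terms are MCM or zero. Dividing \eqref{eq:hilb} by $1+w$ gives $\frac{q^r}{1-q}\,\bar\pi(\frac{q+w}{1-q})$. So the Hilbert series of these two terms are
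\[
\frac{q^r}{(p+1)!\,(1-q)^{p+2}}\ \bar\pi^{(p+1)}\Big(\frac q{1-q}\Big)\qquad\text{and}\qquad\binom r{p+1}\frac{q^{r-p-1}h(L;q)}{(1-q)^r}.
\]
Both have degree at most $r-p-2$ as rational functions. Now take local cohomology in \eqref{eq:pres}.
\end{proof}

\section{Regularity and characteristic cycles}\label{sec:cc}

Let $K$ be one of the modules \eqref{eq:four}, the part $\Omega_{\ge0}\supset\tC$ of nonnegative weight, or a quotient of two of these. It is a complex under $\nabla_u=d+\sum_ju_j\eps_j\wedge$. We make $K[z]=K\otimes\C[z]$ a complex of $D$-modules by setting
\[
\partial_j=\frac{\partial}{\partial z_j}+x_j,\qquad\nabla=\nabla_u+df\wedge,\qquad df=-\sum_jz_jx_j\eps_j.
\]
The $D$-linear chain map $\theta=-(\nabla\iota+\iota\nabla)$ is multiplication by $k+s+f$ on forms of weight $k$. It acts on each $K[z]$, and it is null-homotopic if $K$ is $\iota$-stable. Put
\[
N_{\log}=H^r(\Ol[z]),\qquad N=H^r(C[z]),\qquad J=H^{r-1}(\tC[z]),\qquad G=H^r(\Omega[z]).
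\]

\begin{lemma}
We have $N=D/D\langle P_v,\,g(\partial)\rangle$ and $M_L(u)=N/\theta N=H^r(\tC[z])$.
\end{lemma}

\begin{proof}
The map $1\mapsto dt$ identifies $D/D\langle g(\partial)\rangle$ with $C^r[z]$. The $D$-module $C^{r-1}[z]$ is generated by the contractions of $dt$ with the vectors $v\in V$, which $\nabla$ sends to $-P_v\cdot dt$. Also $\theta(dt)=H\cdot dt$. Finally, $\tC^r=C^r$, and $\nabla\iota=-\theta$ on $r$-forms.
\end{proof}

At $x\in U_F$, the vectors $(\ell_j(v)x_j^2)_j$ span the tangent space of $U_F$. So the symbols of $P_v$ and $g(\partial)$ cut out $W=\bigcup_F\Con_F$, and $N$ is holonomic, as in \cite[Theorem 5.2]{MT}.

On the $x$-space, $K[z]$ is the complex $K\otimes_{\mathcal O}\mathcal D$ induced by $(K,\nabla_u)$ in the sense of \cite{Sai}. This construction is independent of coordinates. In particular, $\Omega[z]$ computes the direct image of the connection $(\mathcal O_U,\nabla_u)$ under the affine embedding $U\to\C^E$. Its only cohomology is therefore $G$. The restriction of $G$ to $T_E$ is simple, and the $\partial_j$ act bijectively on $G$. By Section \ref{sec:prelim}, $G$ is regular holonomic. We write $G_F$ for the direct image to $\C^E$ of the connection on $U_F$ with exponents $(u_j)_{j\in F}$, and $B_F$ for its direct image to $T_F$. Thus $G_E=G$ and $G_\emptyset=\C[z]$.

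Once a flat $F$ is fixed, a prime marks objects attached to $L/F$. The next lemma extends to our complexes the local product structure of $X$ found in \cite{EPW} and used in \cite{BKW2}.

\begin{lemma}\label{lem:product}
Let $K$ be one of the complexes \eqref{eq:four} or a quotient of two of them. There is an isomorphism between two Zariski neighborhoods of $T_F$, equal to the identity on $T_F$, which takes $X$ to $U_F\times X'$. It identifies $H^i(K[z])$ with $B_F\boxtimes H^{i-\rk F}(K'[z])$, up to a twist by a rank one connection which is trivial on $T_F$. The endomorphism $\theta$ corresponds to $1\boxtimes\theta'$.
\end{lemma}

\begin{proof}
Choose a splitting $V=V_1\oplus V^F$ and write $t=y+t'$. For $j\notin F$, express $\ell_j(y)$ as a linear combination $\lambda_j$ of the $1/x_i$, $i\in F$. Keep the coordinates $x_i$, $i\in F$, and replace $x_j$ by $x_j'=x_j/(1-\lambda_jx_j)$. The inverse is $x_j=x_j'/(1+\lambda_jx_j')$. On $U$ we have $x'_j=1/\ell_j(t')$. So, where this change is defined, it takes $U$ to $U_F\times U'$ and $X$ to $U_F\times X'$.

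It takes $C$ to $\Omega_{U_F}\boxtimes C'$ and $\Omega$ to $\Omega_{U_F}\boxtimes\Omega'$. We have $\iota=\iota_1+\iota'$, where the contraction $\iota_1$ with the Euler field of $V_1$ preserves $\Omega_{U_F}$. Hence $\tC$ becomes $\Omega_{U_F}\boxtimes\tC'$. The same holds for $\Ol$, by the last assertion of Proposition \ref{prop:log}. The differential $\nabla_u$ differs from the product differential by $d\log\prod_{j\notin F}(1+\lambda_jx'_j)^{u_j}$, which gives the twist. The contribution of $\iota_1$ to $\theta$ is null-homotopic. The K\"unneth formula finishes the proof.
\end{proof}

Our modules are graded by weight minus degree in $z$, so a nonzero one is nonzero near the origin. Thus a cohomology module $\cP$ as in Lemma \ref{lem:product} vanishes near $U_F$ if and only if $\cP'=0$. In particular, $\cP$ is supported at the origin if and only if $\cP'=0$ for all $F\neq\emptyset$.

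Let $K^!$ be the total complex of the \v Cech complex of $(K,\nabla_u)$ with respect to $x_0,\dots,x_n$. There is a spectral sequence $H^j_\m(K^p)\Rightarrow H^{p+j}(K^!)$.

\begin{lemma}\label{lem:local}
The local hypercohomology of $K[z]$ is $\mathbb H^i_\m(K[z])=\C[z]\otimes H^i(K^!)$, and $\theta$ acts on $H^i(K^!)_k$ as $k+s$. If the cohomology of $K[z]$ is supported at the origin, then
\[H^i(K[z])=\mathbb H^i_\m(K[z])=\C[z]\otimes H^i(K).\]
If $K$ is $\iota$-stable, then the cohomology of $K$ and of $K^!$ lies in weight $-s$.
\end{lemma}

\begin{proof}
The operator $\partial_j-x_j$ is locally nilpotent and commutes with $x_j$. So inverting $\partial_j$ is the same as inverting $x_j$, and $K^![z]$ computes $\mathbb H_\m(K[z])$. It is a bounded complex of free $\C[z]$-modules, and its cohomology is free by Kashiwara's lemma. Hence taking cohomology commutes with setting $z=0$. The same argument applies to $K[z]$ if its cohomology is supported at the origin. The last claim holds because $\theta$ is null-homotopic.
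\end{proof}

\begin{proposition}\label{prop:acyclic}
The complexes $\Ol[z]$ and $C[z]$ have cohomology only in degree $r$, and $\tC[z]$ only in degrees $r-1$ and $r$. There is an exact sequence
\begin{equation}\label{eq:J}
0\longrightarrow N_{\log}\longrightarrow\ker(\theta:N\to N)\longrightarrow J\longrightarrow0 .
\end{equation}
\end{proposition}

\begin{proof}
By induction on $r$ and Lemma \ref{lem:product}, the cohomology below the stated degrees is supported at the origin. The lowest nonzero such module would then equal $\mathbb H^i_\m(K[z])$. This vanishes by Lemma \ref{lem:local}, since the terms of $\Ol$ and $C$ have depth $r$, and those of $\tC$ have depth at least $r-1$.

The map $(\eta,\zeta)\mapsto\eta+\iota\zeta$ is a surjection from the cone of $-\theta:C[z]\to C[z]$ onto $\tC[z]$. By Proposition \ref{prop:log}, its kernel is $\Ol[z]$ shifted by one. The long exact sequence gives \eqref{eq:J}.
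\end{proof}

\begin{theorem}\label{thm:cc}
Theorem \ref{thm:main}(2) holds. Moreover,
\begin{equation}\label{eq:classes}
[N_{\log}]=[G],\qquad [M_L(u)]=[G]+[J]\ \le\ \sum_Fh_{k_F}(L/F)\,[G_F].
\end{equation}
The module $G$ has rank $\rho(L)$ and characteristic cycle $\sum_F\rho(L/F)\Con_F$.
\end{theorem}

\begin{proof}
Let $N_0$ be the generalized kernel of $\theta$ on $N$. It is a direct summand of $N$, and it surjects onto $M_L(u)$. Let $\cP$ be $N$, $N_0$ or $N_{\log}$; the last is holonomic by \eqref{eq:J}. The stratification of $\C^E$ by coordinate tori gives $[\cP]=\sum_{F,i}(-1)^i[H^i_{T_F}(\cP)]$. By Lemma \ref{lem:product}, $H^i_{T_F}(\cP)$ is a direct sum of $\rank H^i_\m(\cP')$ copies of $G_F$. By Lemma \ref{lem:local}, the alternating sum of these ranks can be computed weight by weight on $H^r_\m(C^\bullet)$ or $H^r_\m(\Ol^\bullet)$, with $L/F$ in place of $L$. For $r\ge1$ we have
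\[
\sum_p(-1)^p\Hilb H^r_\m(C^p)=h(L;q),\qquad\sum_p(-1)^p\Hilb H^r_\m(\Ol^p)=(-q)^r\pi(-1)=0 .
\]
The summand $N_0'$ corresponds to the weight $-s'=k_F$. Therefore
\[
[N]=\sum_Fh(L/F;1)[G_F],\qquad[N_0]=\sum_Fh_{k_F}(L/F)[G_F],\qquad[N_{\log}]=[G].
\]
Since $[\coker\theta]=[\ker\theta]$, the sequence \eqref{eq:J} gives \eqref{eq:classes}. Every composition factor of $M_L(u)$ occurs in some $G_F$, so $M_L(u)$ is regular.

As $\dim W=|E|$, the $r$ quadrics $\partial f/\partial t_i$ are a system of parameters of $R\otimes\C(z)$, hence a regular sequence. Their Koszul complex is the associated graded of $C\otimes\C(z)$ for the filtration by weight minus form degree. So $\rank N=2^rh(L;1)$. Now $h(L/F;1)=|\mu(F,E)|$. Taking ranks in the formula for $[N]$, applied to a restriction $L_{F_1}$, gives
\[
2^{\rk F_1}\mu(\emptyset,F_1)=\sum_{F\subseteq F_1}(-1)^{\rk F}\rank(G_F)\,\mu(F,F_1).
\]
Summing over all flats $F_1$ yields $\rank G=(-1)^r\pi(-2)=\rho(L)$. The rank bounds follow from \eqref{eq:classes}.

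For $\cP=M_L(u)$ or $G$ we have $[\cP]\le[N]$, so the characteristic variety lies in $W$. By Lemma \ref{lem:product}, the multiplicity of $\Con_F$ is that of $\{x'=0\}$ in the characteristic cycle of $\cP'$. This is $\rank\cP'$.
\end{proof}

\section{Euler integrals and resonance}\label{sec:res}

We first study the natural map $\phi:M_L(u)\to G$, which is an isomorphism over $T_E$. Put $Q=\Omega/\tC$. By Proposition \ref{prop:acyclic}, the only cohomology modules of $Q[z]$ are
\begin{equation}\label{eq:Q}
H^{r-2}(Q[z])=J,\qquad H^{r-1}(Q[z])=\ker\phi,\qquad H^r(Q[z])=\coker\phi .
\end{equation}

\begin{lemma}\label{lem:key}
Let $r\ge1$ and $k=-s$. Suppose that the modules \eqref{eq:Q} are supported at the origin. They vanish unless $k$ is an integer with $k\le r-2$. In that case they are $\C[z]^a$, $\C[z]^{a+b}$ and $\C[z]^b$, where
\[
b=\dim\coker\big(R_k\,dt\to H^r(\Omega,\nabla_u)\big),\qquad a=b+h_k(L)-\beta(L).
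\]
If $k=r-2$, then $b=\dim H^r_\m(\bar C^0)_{r-2}$.
\end{lemma}

\begin{proof}
The complex $\Omega^!$ is acyclic, since $x_0$ is invertible on $\Omega$. By Lemma \ref{lem:local}, we have $H^i(Q[z])=\C[z]\otimes H^i(Q_k)$ and $H^i(Q_k)\cong H^{i+1}(\tC^!)_k$. By Proposition \ref{prop:depth}, this vanishes unless $k\in\Z_{\le r-2}$.

In weight $k$, the differential $\nabla_u$ anticommutes with $\iota$ and with $\eps_0\wedge$. So \eqref{eq:split} is a splitting of complexes, and $Q_k\cong\bar Q_k\oplus\bar Q_k[-1]$ with $\bar Q=\bar\Omega/\bar C$. By \eqref{eq:Q}, the complex $\bar Q_k$ has cohomology only in degrees $r-2$ and $r-1$. Call the dimensions $a$ and $b$. Then the modules \eqref{eq:Q} have ranks $a$, $a+b$ and $b$, and $b=\dim H^r(Q_k)$ is as stated.

The complex $\bar\Omega_k$ is the twisted de Rham complex of $\PP U$. Its Euler characteristic is $\chi(\PP U)=(-1)^{r-1}\beta(L)$. The weights of $\Ol$ are at least $r$, so $\bar C^p_k\cong C^{p+1}_k$ by \eqref{eq:pres}. Hence $\bar C_k$ has Euler characteristic $(-1)^{r-1}h_k(L)$. This gives $b-a=\beta(L)-h_k(L)$.

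In weight $r-2$, only $\bar C^0$ has local cohomology among the $\bar C^p$. So $H^{r+1}(\tC^!)_{r-2}\cong H^r_\m(\bar C^0)_{r-2}$.
\end{proof}

\begin{theorem}\label{thm:phi}
The following are equivalent: {\rm(i)} $\phi$ is an isomorphism; {\rm(ii)} $Q[z]$ is acyclic; {\rm(iii)} no flat is strongly resonant.
\end{theorem}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Each condition passes to contractions; for (i) and (ii) this is Lemma \ref{lem:product}. So we may assume that all three hold for every $L/F$ with $F\ne\emptyset$. Then Lemma \ref{lem:key} applies, with $k=k_\emptyset$. If $k\notin\Z_{\le r-2}$, all three conditions hold. Otherwise, (i) and (ii) both say that $a=b=0$. Equivalently, $b=0$ and $h_k(L)=\beta(L)$.

If $\beta(L)\ne0$, this says that $\emptyset$ is not strongly resonant. If $\beta(L)=0$, we must show that $b=0$ is automatic. In that case $M(L)$ is disconnected, and $N\to G$ is the external product of the corresponding maps for its components. Each component is a contraction by a nonempty flat, so these maps are surjective. Hence $b=0$.
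\end{proof}

We now recall the definition of $\Mhyp$ from \cite[Section 5]{MT}. Write $\ell^u=\prod_j\ell_j^{u_j}$. Let $A$ be the space of expressions $f^{-s}\ell^u\eta$, where $\eta\in\Omega[z][1/f]$ has weight zero. These are homogeneous of degree zero in $t$, so $d$ and $\iota$ anticommute on $A$. The complex $(\iota A,d)$ is the relative twisted de Rham complex of the family $\PP U\setminus V_z$. By definition, $\Mhyp=H^{r-1}(\iota A)$ and $\psi(1)=[f^{-s}\ell^u\,\iota\,dt]$.

\begin{lemma}\label{lem:kappa}
Let $s\notin\Z_{\le0}$. Up to a shift by one, $\Omega_{\ge0}[z]$ is quasi-isomorphic to $\iota A$ as a complex of $D$-modules, and $[dt]$ corresponds to $\psi(1)$. The two complexes are also quasi-isomorphic at any fixed value of $z$.
\end{lemma}

\begin{proof}
For $\eta$ of weight $k\ge0$, put
\[\lambda(\eta)=(-1)^k\,s(s+1)\cdots(s+k-1)\,f^{-s-k}\ell^u\eta\ \in A.\]
This map is $D$-linear, it commutes with $\iota$, and $d\lambda=\lambda\nabla$. The operator $\theta$ is injective on $\Omega_{\ge0}[z]$, as one sees from the term of lowest weight. Its cokernel is the direct limit of the maps $-f/(k+s):\Omega_k[z]\to\Omega_{k+1}[z]$. Hence $\lambda$ is surjective, and its kernel is the image of $\theta$.

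It remains to show that the kernel of $\iota\lambda:\Omega_{\ge0}[z]\to\iota A$ is acyclic. A cocycle in it satisfies $\nabla\eta=0$ and $\iota\eta=\theta\zeta$ for some $\zeta$. Then $\theta\eta=-\theta\nabla\zeta$ and $\theta\iota\zeta=0$. So $\eta=-\nabla\zeta$ and $\iota\zeta=0$, as required. The argument is unchanged when $z$ is fixed.
\end{proof}

\begin{theorem}\label{thm:psi}
The map $\psi$ is an isomorphism if and only if $s\notin\Z_{\le0}$ and no nonempty flat is strongly resonant.
\end{theorem}

\begin{proof}
If $s\in\Z_{\le0}$, then $\psi(1)$ is represented by a polynomial in $z$. So the image of $\psi$ is supported at the origin, and $\psi$ is not injective.

Let $s\notin\Z_{\le0}$. By Lemma \ref{lem:kappa}, $\psi$ is induced by the inclusion $\tC\subset\Omega_{\ge0}$. The terms of $(\Omega/\Omega_{\ge0})[z]$ are supported at the origin, so $\psi$ and $\phi$ agree away from it. If $\psi$ is an isomorphism, then so is $\phi'$ for every $F\ne\emptyset$. By Theorem \ref{thm:phi}, no nonempty flat is strongly resonant.

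Conversely, assume this. By Theorem \ref{thm:phi} and Lemma \ref{lem:product}, the cohomology of $(\Omega_{\ge0}/\tC)[z]$ is supported at the origin. The weight $-s$ does not occur in $\Omega_{\ge0}$, so this cohomology vanishes by Lemma \ref{lem:local}.
\end{proof}

\begin{corollary}\label{cor:simple}
The module $G$ is simple if and only if $\beta(L/F)=0$ for every flat $F\ne E$ with $k_F\in\Z$.
\end{corollary}

\begin{proof}
Replacing $u$ by $u-(m,\dots,m)$ with $m\in\Z$ leaves $G$ unchanged, and it replaces $[dt]$ by $\gamma_m=(\partial_0\cdots\partial_n)^m[dt]$. For $m\gg0$, all integral $k_F$ with $F\ne E$ become negative. By Theorem \ref{thm:phi}, the stated condition then says that $\phi$ is an isomorphism.

For such $m$, we have $[M_L(u)]=[G]$ by \eqref{eq:classes}. So the nonzero map $\phi$ is an isomorphism if $G$ is simple. Conversely, suppose that $\gamma_m$ generates $G$ for all $m\gg0$. A nonzero submodule of $G$ agrees with $G$ over $T_E$. It therefore contains $\gamma_m$ for $m\gg0$, and equals $G$.
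\end{proof}

\section{Rank jumps and irreducibility}\label{sec:jumps}

We shall use two observations.

(a) The symbols of $P_v$ and $g(\partial)$ do not involve $u$. Over $\{E_L\ne0\}$ they cut out the zero section \cite[Theorem 3.11]{MT}. So the $M_L(u)$ form a coherent sheaf with a relative connection on $\{E_L\ne0\}\times\C^E$. Hence $\{u:\rank M_L(u)>\rho(L)\}$ is Zariski closed. On an open set where the rank is constant, the monodromy depends continuously on $u$.

(b) In Lemma \ref{lem:product}, suppose that $\cP'$ is nonzero and supported at the origin. Then $\cP$ is a direct sum of copies of $G_F$ near $T_F$. A simple module is determined by any nonzero restriction to an open set. So $G_F$, if it is simple, is a composition factor of $\cP$. By Corollary \ref{cor:simple}, $G_F$ is simple when $(u_j)_{j\in F}$ is very general.

\begin{theorem}\label{thm:jump}
We have $\rank M_L(u)>\rho(L)$ if and only if, for some flat $F\ne E$, the map
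\begin{equation}\label{eq:jump}
\nabla_u:\ H^{r_F-1}_\m(\tC^0_{L/F})_{k_F}\longrightarrow H^{r_F-1}_\m(\tC^1_{L/F})_{k_F}
\end{equation}
of finite-dimensional spaces is not injective. The rank jumps whenever $h_{k_F}(L/F)>\beta(L/F)$ for a flat $F\ne E$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:depth} and \ref{prop:acyclic} and Lemma \ref{lem:local}, $H^0_\m(J')$ is $\C[z]$ tensored with the kernel of \eqref{eq:jump}. If $J\ne0$ and $F$ is maximal with $J'\ne0$, then $J'=H^0_\m(J')$. Hence one of the kernels is nonzero if and only if $J\ne0$.

If $J=0$, the rank is $\rho(L)$ by \eqref{eq:classes}. If $J\ne0$, take $F$ maximal as above. Replace $(u_j)_{j\in F}$ by very general values, which does not change $J'$. By (b), $J$ then has rank at least $\rho(L_F)>0$. By (a), the rank also jumps at the original parameter.

Finally, suppose $h_k(L/F)>\beta(L/F)$, so that $0\le k\le r_F-2$. At a very general point of the hyperplane $k_F=k$, no flat other than $F$ is strongly resonant. By Theorem \ref{thm:phi}, Lemma \ref{lem:key} applies to $L/F$. It gives $a>0$, so $J\ne0$. By (a), the rank jumps on the whole hyperplane.
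\end{proof}

The source of \eqref{eq:jump} is a local cohomology module of $\tR=\tC^0=\bar C^0=V^*\cdot R\subset\mathcal O(U)$.

\begin{proposition}\label{prop:uniform}
If $M(L)$ is uniform and $|E|>r\ge1$, then $\tR$ is MCM, and $\rank M_L(u)=\rho(L)$ for all $u$.
\end{proposition}

\begin{proof}
The hypothesis passes to $L/F$ for $F\neq E$. By Theorem \ref{thm:jump}, it suffices to prove the first claim. For $r=1$ we have $\tR\cong R$.

Let $|E|=r+1$, and scale the forms so that $\sum_j\ell_j=0$. By \eqref{eq:pres}, $\tR$ is the $R$-module with generators $\ell_1,\dots,\ell_r$ and the $r$ relations $x_j\ell_j+x_0(\ell_1+\dots+\ell_r)$. The determinant of this presentation is the circuit relation, which generates $I(L^{-1})$. So the same square matrix presents $\tR$ over the polynomial ring, and $\tR$ is MCM.

In the remaining cases, let $\tR_1$ and $\tR_2$ belong to the deletion and the contraction of $n$. By induction they have depth $r$ and $r-1$. Filter $\tR$ by the subspaces $\sum_{j\le i}x_n^j\tR_1$. For $i\ge1$, the leading coefficient of the pole along $\ell_n=0$ maps the $i$-th graded piece onto $x_n^i\tR_2$. By \eqref{eq:pres}, the Hilbert series of $\tR$ for the degree in $x$ is $\sum_if_i\,(1+\frac{r-i}q)\,y^i$, where $y=q/(1-q)$. Deletion--contraction for the $f_i$ gives $\Hilb\tR=\Hilb\tR_1+y\Hilb\tR_2$. So these surjections are bijective, and there is an exact sequence
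\[0\longrightarrow x_n\tR_2[x_n]\longrightarrow\gr\tR\longrightarrow\tR_1\longrightarrow0.\]
Thus $\gr\tR$, and with it $\tR$, has depth $r$.
\end{proof}

\begin{theorem}\label{thm:irr}
Theorem \ref{thm:main}(3) holds.
\end{theorem}

\begin{proof}
Since $[M_L(u)]\ge[G]$ and $\phi\ne0$, the module $M_L(u)$ is simple if and only if $G$ is simple and $\phi$ is an isomorphism. Corollary \ref{cor:simple} and Theorem \ref{thm:phi} turn this into the stated condition. Here we use that $\beta(L/F)=0$ implies $h_k(L/F)=0$ for $k\ge r_F-1$. A simple regular holonomic module of positive rank has irreducible monodromy.

Now suppose that $M(L)$ has no component of rank one and that the condition fails at $F$. If $\beta(L/F)=0$, then $h_{k_F}(L/F)>0$ and the rank jumps. So $G$ and $J$ both have positive rank, and the monodromy is reducible by \eqref{eq:classes}.

Let $\beta(L/F)>0$. By \eqref{eq:classes}, it suffices to show that $G$ has reducible monodromy. After an integer shift, all $u_j$ have positive real part. Then $M_L(u)\cong G$ for all nearby parameters. Reducibility is a closed condition, so by (a) we may move $u$ to a very general point of the hyperplane on which $k_F$ is constant. Shift $u$ once more to make $k_F$ negative. Lemma \ref{lem:key} gives $\coker\phi'=\C[z]^b$ with $b\ge\beta(L/F)>0$. By (b), $G$ has a composition factor of rank $\rho(L_F)$.

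It remains to see that $\rho(L_F)<\rho(L)$. We may assume that $M(L)$ is simple, and then it has no coloops. Deleting an element $e$ lowers $\rho$ by $2\rho(L/e)>0$, unless $e$ is a coloop, in which case $\rho$ is unchanged. Deleting the elements of $E\setminus F$ one at a time gives the inequality.
\end{proof}

Our last construction is Gale dual to Ziegler's pair of arrangements of nine lines \cite{Zie}. Yuzvinsky observed that the span of their three-term relations is not combinatorial \cite{Yuz}. Walther used the same pair to show that Bernstein--Sato polynomials are not combinatorial \cite{Wal}.

\begin{theorem}\label{thm:ziegler}
There are two linear spaces of dimension $5$ in $\PP^8$ with the same matroid whose systems have ranks $831$ and $832$ at a very general $u$ with $s=-4$. After adding a coloop, there is a parameter at which $\psi$ is an isomorphism for exactly one of them.
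\end{theorem}

\begin{proof}
For a $3\times3$ matrix $B$ with rows $p_i$, let $V\subset\C^{3\times3}$ be the space of linear relations among the nine cross products $p_i\times e_j$. Put $L=\PP V$. We compare a general $B$ with
\[
B_0=\begin{pmatrix}1&1&1\\1&2&-3\\-5&4&1\end{pmatrix}.
\]
The rows of $B_0$ are orthogonal. So in both cases $B$ and $B^{-1}$ have no zero entry, and no three of the points $p_i,e_j\in\PP^2$ are collinear. Three of the lines $p_i\times e_j$ can then be concurrent only if they form a row, a column or a transversal of the $3\times3$ array. The determinant of a transversal is $B_{a3}B_{b1}B_{c2}-B_{a2}B_{b3}B_{c1}$ with $\{a,b,c\}=\{1,2,3\}$. This is a difference of two permutation products of equal parity. For $B_0$ the even products are $2,15,4$ and the odd ones are $-12,1,-10$, so no transversal is concurrent.

Thus the two matroids agree, and $r=6$. The circuits of $M(L)$ have size seven, except for the six complements of rows and columns. These give six distinct broken circuits of size five. Hence $h\equiv(1-q)^{-3}-6q^5$ modulo $q^6$, and
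\[
h=1+3q+6q^2+10q^3+15q^4+15q^5,\qquad\rho=831 .
\]
Let $u$ be very general with $k_\emptyset=4=r-2$. By Lemma \ref{lem:key} we have $a=b$, so the rank is $831+b$. By local duality, $b=\dim{\rm Hom}_R(\tR,\omega)_2$. Here $\omega$ is the canonical module, and we grade by the degree in $x$. So $b$ is the dimension of the space of rational $6$-forms $\eta$ with $V^*\eta\subseteq\omega_1$.

By Lemma \ref{lem:product}, $X$ is smooth in codimension one. Being Cohen--Macaulay, it is normal. Hence $\omega$ consists of the forms on $U$ which are regular along $U_F$ for all $F$ with $r_F=1$. For such a flat, $V^F$ is spanned by a relation $v_F$ with $|E\setminus F|\in\{3,4\}$ terms. Write $t=y+v_F/\xi$, so that $\xi$ is a local equation of $U_F$. For a quadric $g$ on $V$, the form $g\,dt/\prod_j\ell_j$ has order at least $|E\setminus F|-4$ in $\xi$, and at least $|E\setminus F|-3$ if $g(v_F)=0$. So it lies in $\omega_1$ if $g$ vanishes at the six three-term relations. Such quadrics form a space of dimension at least $21-6=15$, and $\dim\omega_1=h_5=15$. They therefore give all of $\omega_1$. It follows that $b$ is the dimension of the space of linear forms on $V$ which vanish at these six relations. As $\dim V=6$, this is the dimension of the space of linear dependencies among them.

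The six relations are $\sum_jB_{ij}\,p_i\times e_j=0$ and $\sum_i(B^{-1})_{ji}\,p_i\times e_j=0$. A dependency among them amounts to a vector $\alpha$ for which $B^\top\diag(\alpha)B$ is diagonal. Thus $b$ is the corank of the matrix $(1/B_{ij})$. This is $0$ for general $B$ and $1$ for $B_0$.

Finally, add a coloop, let $F$ be the flat consisting of it, and take $u$ very general with $k_F=4$. Then only $F$ can be strongly resonant, and it is so exactly when $b\ne0$. Apply Theorem \ref{thm:psi}.
\end{proof}

\section{Euler discriminants and determinants}\label{sec:euler}

By \cite{BKW1}, the dual variety of $L_F^{-1}$ is a hypersurface for each connected flat $F$. For any flat, $U_F$ is the product of the complements of its components. So $\Con_F$ projects onto $Y_F$ in the $z$-space, and $Y_F$ has codimension $c(F)$. By biduality, $\Con_F$ is the conormal variety of $Y_F$.

\begin{theorem}\label{thm:euler}
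Theorem \ref{thm:main2}(1) holds.
\end{theorem}

\begin{proof}
Choose $u$ with $s\notin\Z$. As in \cite[Section 6]{MT}, we use Kashiwara's index theorem \cite{Kas}. For a regular holonomic module with characteristic cycle $\sum_Y m_Y\Con(Y)$, it says that the derived fiber at $z$ has Euler characteristic $\sum_Y(-1)^{{\rm codim}\,Y}m_Y{\rm Eu}_Y(z)$.

The derived fiber of $G$ is $(\Omega,\nabla)$ at the given $z$, shifted by $r$. The quotient $\Omega/\Omega_{\ge0}$ is acyclic, since $\theta$ is invertible and null-homotopic on it. By Lemma \ref{lem:kappa}, the derived fiber is therefore the twisted de Rham complex of $\PP U\setminus V_z$, shifted by $d$. Its Euler characteristic is
\[(-1)^d\chi(\PP U\setminus V_z)=\beta(L)+(-1)^{d-1}\chi(V_z).\]
Theorem \ref{thm:cc} gives the formula. If $E_L(z)\ne0$, only the empty flat contributes. At a general point of $\{\Delta_F=0\}$, only $\emptyset$ and $F$ contribute.
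\end{proof}

\begin{theorem}\label{thm:det}
For $l\gg0$, the complex of free $\C[z]$-modules
\begin{equation}\label{eq:det}
(\Ol^0)_l[z]\xrightarrow{\ df\wedge\ }(\Ol^1)_{l+1}[z]\xrightarrow{\ df\wedge\ }\cdots\xrightarrow{\ df\wedge\ }(\Ol^r)_{l+r}[z]
\end{equation}
is generically exact. Up to a constant, its determinant is $\prod_{F\ {\rm connected}}\Delta_F^{\rho(L/F)}$. This polynomial has degree $r\,h(L;2)-h'(L;2)$.
\end{theorem}

\begin{proof}
Filter $\Ol[z]$ by weight minus form degree. This is a good filtration, with associated graded complex $(\Ol[z],df\wedge)$. Let $(x,z)\notin W$ with $x\in U_F$. In the notation of Lemma \ref{lem:product}, some $v\in V_1$ has $df(v)\ne0$ at $(x,z)$. Contraction with $v$ preserves $\Ol$ near $x$, so the graded complex is exact at $(x,z)$.

The terms are Cohen--Macaulay, and $W$ has codimension $r$ in $X\times\C^E$. By the acyclicity lemma, there is cohomology only in degree $r$. That cohomology is therefore $\gr N_{\log}$, whose cycle is $\sum_F\rho(L/F)\Con_F$ by Theorem \ref{thm:cc}.

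Let $\mathcal H$ be the corresponding sheaf on $\PP^n\times\C^E$. For $l\gg0$, the complex \eqref{eq:det} resolves the direct image to $\C^E$ of a twist of $\mathcal H$. This module is supported on $\{E_L=0\}$. The order of the determinant along a hypersurface is the length of the module at its generic point \cite[Appendix A]{GKZ}. Over the generic point of $\{\Delta_F=0\}$, only the projectivization of $\Con_F$ is present, and it maps birationally by biduality. So the length is $\rho(L/F)$.

The differentials are linear in $z$, so the degree is $\sum_p(-1)^{r-p}\,p\,\dim(\Ol^p)_{l+p}$. By \eqref{eq:hilb}, this is the coefficient of $q^l$ in $(-q)^{r-1}\pi'(-1-1/q)/(1-q)$. For $l\gg0$ it equals $(-1)^{r-1}\pi'(-2)=r\,h(L;2)-h'(L;2)$.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem \ref{thm:jump} decides whether the rank jumps. We have bounded the size of the jump, and computed it in the situation of Lemma \ref{lem:key}, but we have no general formula. By Theorem \ref{thm:ziegler}, such a formula must involve more than the matroid.

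\begin{question}
What is the rank of $M_L(u)$ when several nested flats are strongly resonant?
\end{question}

The rank of an $A$-hypergeometric system is constant exactly when the toric ring is Cohen--Macaulay \cite{MMW}. Theorem \ref{thm:jump} suggests that $\tR=V^*\cdot R$ takes over the role of that ring.

\begin{question}
If $\rank M_L(u)$ is independent of $u$, is $\tR$ Cohen--Macaulay?
\end{question}

\small
\begin{thebibliography}{99}\itemsep0em
\bibitem{BKW1} C.~Briand, L.~Kayser and J.~Weigert. Polar degrees of matroids. arXiv:2606.26281, 2026.
\bibitem{BKW2} C.~Briand, L.~Kayser and J.~Weigert. Splitting the matroid determinant. arXiv:2609.34382, 2026.
\bibitem{Banana} G.~Brunello, W.~Flieger, Y.~Goto, S.-J.~Matsubara-Heo and N.~Takayama. Banana D-modules. arXiv:2611.27546, 2026.
\bibitem{BH} W.~Bruns and J.~Herzog. \emph{Cohen--Macaulay Rings}. Cambridge University Press, 1998.
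\bibitem{Bry} J.-L.~Brylinski. Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques. \emph{Ast\'erisque} 140--141, 1986.
\bibitem{EPW} B.~Elias, N.~Proudfoot and M.~Wakefield. The Kazhdan--Lusztig polynomial of a matroid. \emph{Adv. Math.} 299, 2016.
\bibitem{Est} A.~Esterov. The discriminant of a system of equations. \emph{Adv. Math.} 245, 2013.
\bibitem{GKZ} I.~M.~Gel'fand, M.~M.~Kapranov and A.~V.~Zelevinsky. \emph{Discriminants, Resultants, and Multidimensional Determinants}. Birkh\"auser, 1994.
\bibitem{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki. \emph{$D$-Modules, Perverse Sheaves, and Representation Theory}. Birkh\"auser, 2008.
\bibitem{Kas} M.~Kashiwara. Index theorem for a maximally overdetermined system of linear differential equations. \emph{Proc. Japan Acad.} 49, 1973.
\bibitem{Kriz} S.~Kriz. Equivariant cohomology and the super reciprocal plane of a hyperplane arrangement. \emph{Algebr. Geom. Topol.} 22, 2022.
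\bibitem{MT} S.-J.~Matsubara-Heo and S.~Telen. Principal matroid determinants. arXiv:2604.24667, 2026.
\bibitem{MMW} L.~F.~Matusevich, E.~Miller and U.~Walther. Homological methods for hypergeometric families. \emph{J. Amer. Math. Soc.} 18, 2005.
\bibitem{PS} N.~Proudfoot and D.~Speyer. A broken circuit ring. \emph{Beitr\"age Algebra Geom.} 47, 2006.
\bibitem{Sai} M.~Saito. Induced $\mathcal D$-modules and differential complexes. \emph{Bull. Soc. Math. France} 117, 1989.
\bibitem{SW09} M.~Schulze and U.~Walther. Hypergeometric $D$-modules and twisted Gau\ss--Manin systems. \emph{J. Algebra} 322, 2009.
\bibitem{SW12} M.~Schulze and U.~Walther. Resonance equals reducibility for $A$-hypergeometric systems. \emph{Algebra Number Theory} 6, 2012.
\bibitem{Ter} H.~Terao. Algebras generated by reciprocals of linear forms. \emph{J. Algebra} 250, 2002.
\bibitem{Wal} U.~Walther. The Jacobian module, the Milnor fiber, and the $D$-module generated by $f^s$. \emph{Invent. Math.} 207, 2017.
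\bibitem{Wang} Y.~Wang. Microlocal multiplicity of matroid Schubert varieties. arXiv:2408.09654, 2024.
\bibitem{Yuz} S.~Yuzvinsky. The first two obstructions to the freeness of arrangements. \emph{Trans. Amer. Math. Soc.} 335, 1993.
\bibitem{Zie} G.~M.~Ziegler. Combinatorial construction of logarithmic differential forms. \emph{Adv. Math.} 76, 1989.
\end{thebibliography}

\end{document}
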